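# Modeling the fastest Brownian heat engine

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a Brownian heat engine driven by a spatially varying temperature can run when the potential and the arrangement of the baths are both free. If the force of the potential never exceeds $F$ and the temperature lies between $T_c$ and $T_h$, the supremum of the overdamped velocity against a load $f$ is $(\kappa F-f)/\gamma$, where $\kappa=(T_h-T_c)/(T_h+T_c)$. It is approached by subdividing the sawtooth potential together with the baths. From the full Kramers equation we prove that the supremum of the stall force is $\kappa F$ at every mass. For small mass $m$, the best velocity falls short of the overdamped limit by a relative amount of order $m^{1/3}$, and the optimal number of subdivisions is of order $m^{-1/6}$. We also find the best overdamped velocity at a given barrier height with one hot and one cold zone.

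## I. Introduction

A Brownian particle in a periodic potential drifts, and can pull a load, when the temperature varies along its path. This heat engine goes back to Büttiker [1], van Kampen [2] and Landauer [3]. Its overdamped version with a sawtooth potential and alternating hot and cold baths is exactly solvable [4].

A basic design question is how fast such an engine can be made. Asfaw [5] divided each side of the sawtooth into $N$ smaller barriers and found that a suitable $N$ improves the performance. Berger, Schmiedl and Seifert [6] optimized the potential for a given temperature profile. Without a constraint on the potential, their current diverges when the temperature has steps. Recently Taye [7] fixed a sawtooth and optimized the temperature. He found the global quasistatic optimum and obtained nonlocal optimality conditions at finite current. These works vary either the potential or the temperature freely, but not both, and all three use overdamped dynamics.

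Inertia matters near a temperature step, where the particle needs a finite distance to thermalize. The resulting heat leak was studied in Refs. [8–10], and transport at weak damping in Ref. [11]. Optimizing the current of the inertial engine over all potentials was left as an open problem in Ref. [6].

In this work we optimize over all potentials of bounded force and all bounded temperature fields, with and without inertia. Without inertia we obtain the optimum in closed form. With inertia we obtain the exact optimal stall force at every mass, a velocity bound at every mass, and matching upper and lower estimates of the optimal velocity at small mass. The main tool is a pointwise inequality for the stationary Kramers equation.

Section II presents the model. Section III treats the overdamped engine and Section IV the inertial engine. Section V gives the summary and conclusion. The longer proofs are in the appendixes.

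## II. The model

A particle of mass $m$ and constant friction coefficient $\gamma$ moves in the potential $V(x)=U(x)+fx$. The potential $U$ and the temperature $T$ have a common period $L$, which is arbitrary, and $T_c\le T(x)\le T_h$ with $0<T_c<T_h$. We set $k_B=1$ and write $\langle\cdot\rangle$ for the spatial average over a period. The stationary density $P(x,w)$ of position and instantaneous velocity obeys

$$
w\,\partial_xP=\frac1m\,\partial_w\Big[(V'+\gamma w)P+\frac{\gamma T}{m}\,\partial_wP\Big].\tag{1}
$$

Define the density $p=\int P\,dw$, the constant current $J=\int wP\,dw$ and the pressure $\Pi=m\int w^2P\,dw$. For any normalization of $P$, the drift velocity is $v=J/\langle p\rangle$. The first moment of Eq. (1) is

$$
\Pi'=-V'p-\gamma J.\tag{2}
$$

Averaging Eq. (2) shows that $v>0$ for $f<-\max|U'|$ and $v<0$ for $f>\max|U'|$. A load $f_s$ at which $v=0$ is called a stall force.

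For $m>0$ we take $U$ and $T$ smooth. Corners and steps may be rounded on any scale, since none of our upper bounds depends on the rounding. We use the following standard facts:

- Equation (1) has a unique normalized solution, which is smooth and positive.
- This solution and its derivatives have Gaussian decay in $w$, uniformly in $x$.
- The velocity $v$ is continuous in $f$.

They follow from hypoellipticity, controllability and the Lyapunov function $e^{\alpha w^2}$ with $\alpha<m/2T_h$; see Refs. [12,13] for the methods.

The overdamped model of Refs. [4–7] is Eq. (2) with $\Pi=Tp$. Here $U'$ and $T$ may be piecewise continuous, with $\Pi$ continuous. With $\Phi(x)=\int_0^xV'/T$ and $\int_0^Lp=1$, its current is given by

$$
\gamma J\int_0^L\frac{dx}{T(x)}\int_x^{x+L}e^{\Phi(y)-\Phi(x)}\,dy=1-e^{\Phi(L)}.\tag{3}
$$

Throughout, $\kappa=(T_h-T_c)/(T_h+T_c)$ and $\bar T=2T_hT_c/(T_h+T_c)$.

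## III. The velocity and the power in the absence of inertia

We first keep the baths of Ref. [5], hot on $(0,L_0)$ and cold on $(L_0,2L_0)$. We allow every potential with $0\le U\le U_0$, $U(0)=0$ and $U(L_0)=U_0$. This class contains all the subdivided potentials of that work. Put $f_0=\kappa U_0/L_0$ and $\rho=\sqrt{T_h/T_c}$.

**Result 1.** *The velocity has the sign of $f_0-f$, and*

$$
|v|\le\frac{\mu}{\gamma}|f_0-f|,\qquad \mu=\frac{2(1+\rho^2)}{(1+\rho)^2}.\tag{4}
$$

*The right side is the supremum over the class whenever $T_h\le4T_c$, $U_0\ge T_h\ln\rho$ and $0\le f\le U_0/L_0$.*

Dividing Eq. (2) by $Tp$ and averaging gives $\gamma J\langle1/Tp\rangle=(f_0-f)\langle1/T\rangle$. The Cauchy–Schwarz inequality $\langle p\rangle\langle1/Tp\rangle\ge\langle T^{-1/2}\rangle^2$ then gives Eq. (4), with equality when $p\propto T^{-1/2}$.

To approach equality, put $z=fL_0/U_0$ and

$$
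\Delta_h=U_0(\rho-1)\Big(1-\frac{z\rho}{1+\rho}\Big),\qquad
\Delta_c=U_0(1-\rho^{-2})-\frac{\Delta_h}{\rho^2},\qquad
E=U_0(1-\rho^{-2})+T_c\ln\rho .
$$

Let $U$ fall linearly from $\Delta_h$ to $0$ across the hot zone, and from $E$ to $E-\Delta_c$ across the cold zone. Join these segments to the prescribed boundary values by steep ramps. Under the stated conditions, $0\le U\le U_0$.

Equation (3) passes to the limit of zero ramp width by dominated convergence. In that limit $\Pi e^{U/T}$ is conserved across each ramp. Substitution shows that Eq. (2) and these matching conditions are solved by constant densities $p_h$ and $p_c=\rho p_h$ in the two zones, with

$$
\gamma J=p_h(\Delta_h/L_0-f)=p_c(\Delta_c/L_0-f).
$$

Thus $p\propto T^{-1/2}$, which proves Result 1. The shape, with peaks at the thermal boundaries and linear descents between them, is the one observed in Ref. [6] without a height constraint.

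The potentials of Ref. [5] have slopes below $3U_0/L_0$. Keeping only $x$ near the bottom and $y$ near the top of the hot branch in Eq. (3) shows that their load-free velocity is $O(U_0^2e^{-U_0/T_h})$, uniformly in $N$. The optimum (4) instead grows linearly with $U_0$. For example, take $U_0=24T_c$, $T_h=3T_c$ and $f=0$. In units of $T_c/\gamma L_0$, the plain sawtooth has $v\simeq0.048$, whereas Eq. (4) gives $12.9$.

If only configurational heat is counted, as in Ref. [7], the heats per period are $U_0\pm fL_0$ for every potential in the class. The efficiency $2z/(1+z)$ and the coefficient of performance $(1-z)/2z$ then depend only on the load. Under the conditions of Result 1, the suprema of the power at each efficiency and of the cooling rate at each coefficient of performance are therefore

$$
\dot W=\frac{\mu U_0^2}{\gamma L_0^2}\,z(\kappa-z)\quad(z<\kappa),\qquad
\dot Q_c=\frac{\mu U_0^2}{2\gamma L_0^2}\,(z-\kappa)(1-z)\quad(z>\kappa).
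$$

This optimum needs arbitrarily large forces. From now on we instead impose $|U'|\le F$ and leave the temperature field free. We call any such pair $(U,T)$ a *design*, and we set

$$
v_*=\frac{\kappa F-f}{\gamma}.
$$

**Result 2.** *Every overdamped design has $v<v_*$ for $0\le f<\kappa F$, and $v\le0$ for $f\ge\kappa F$. The supremum of the velocity is $v_*$ for $0\le f<\kappa F$, and the supremum of the power is $\kappa^2F^2/4\gamma$.*

Take $\bar T$ as the unit of temperature. Write $U'=Fs$, $f=F\varphi$ and $1/T=1+\kappa b$, so that $|s|,|b|\le1$ and $\langle s\rangle=0$. Dividing Eq. (2) by $\Pi$ and averaging gives, for $|f|\le F$,

$$
\gamma J\langle1/\Pi\rangle=-f-\kappa\langle bV'\rangle\le\kappa\langle|V'|\rangle-f\le\kappa F-f.\tag{5}
$$

The last step uses $|Fs+f|\le F+sf$. This settles the case $f\ge\kappa F$.

Now let $0\le\varphi<\kappa$ and $J>0$. Put $j=\kappa-\varphi$ and normalize $p$ so that $\gamma J=jF$. Then $\langle p\rangle=v_*/v$. With $g=\Pi$, $n=p$ and $\omega=0$, Eq. (2) reads

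$$
g'/F=-(s+\varphi)n-j+\omega,\qquad n=(1+\kappa b)g.\tag{6}
$$

The term $\omega$ will be needed in Section IV. We introduce two nonnegative defects,

$$
h=\frac{(g-1)^2}{g},\qquad d=1+sb.
$$

The first measures how far the pressure is from uniform. The second vanishes only on a hot ascent or a cold descent of maximal slope. Appendix A derives the exact identity

$$
\frac{v_*}{v}-1=\frac{1-\kappa^2}{1-\kappa\varphi}\langle R\rangle,\qquad R\ge\frac{T_c}{T_h}(h+d),\tag{7}
$$

where $R=h$ wherever $d=0$. Hence $v\le v_*$. Equality would require $g=1$ and $d=0$, but then Eq. (6) gives $|g'|=F(1-\kappa\varphi)\neq0$.

Consider a sawtooth of slope $\pm F$ and half-period $\ell$ whose ascents are hot and whose descents are cold. It has $d=0$ and $J>0$, and Eq. (A1) gives $\langle1/g\rangle=1$. By Eq. (6), $g-1$ is a zero-mean triangular wave of slope $\pm F(1-\kappa\varphi)$, up to $O(\ell^2)$. Restoring units,

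$$
\frac{v}{v_*}=1-\frac{(1-\kappa\varphi)F^2\ell^2}{12\,T_hT_c}+O(\ell^3).\tag{8}
$$

At $f=0$ this agrees with the expansion of Eq. (5) of Ref. [5]. Letting $\ell\to0$ and maximizing $fv_*$ completes the proof.

Thus subdivision is asymptotically the best possible strategy, provided that the baths are subdivided with the potential. An analogous power bound for time-periodic engines with a constrained force, with short cycles in place of short teeth, was obtained in Ref. [14].

## IV. The stall force and the velocity in the presence of inertia

With inertia, $\Pi$ no longer equals $Tp$, and the moment equations do not close. We use units $m=\gamma=\bar T=1$. Length is then measured in the thermalization length $\lambda=\sqrt{m\bar T}/\gamma$, and the force bound becomes

$$
\epsilon=\frac{F\lambda}{\bar T}=\frac F\gamma\sqrt{\frac m{\bar T}}.
$$

Introduce the stream function of the probability flow and a differential operator,

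$$
\Psi(x,w)=\int_w^\infty w'P(x,w')\,dw',\qquad
\mathcal M=w\partial_x-(V'+w)\partial_w-T\partial_w^2 .
$$

Equation (1) says $\mathcal MP=P$. Integrating it from $w$ to $\infty$ gives $\partial_x\Psi=-(V'+w)P-T\partial_wP$. Together with $\partial_w\Psi=-wP$, this gives $\mathcal M\Psi=TP$. Therefore, for every constant $T_0$,

$$
\mathcal M(\Psi-T_0P)=(T-T_0)P.\tag{9}
$$

The right side has a fixed sign for $T_0=T_c$ and for $T_0=T_h$, and $\mathcal M$ obeys a maximum principle. Appendix B concludes that, whenever $J\ge0$,

$$
T_cP+Jq_-(w)\le\Psi\le T_hP+Jq_+(w),\tag{10}
$$

with explicit functions $q_\pm$ that decrease from 1 to 0.

At stall, $\Psi/P$ is the Stein kernel [15] of the local velocity distribution, and Eq. (10) confines it to $[T_c,T_h]$. Integration over $w$ gives

$$
T_c\le\Pi(x)/p(x)\le T_h\qquad(J=0).\tag{11}
$$

We also need a *rounded sawtooth* of half-period $\ell\ge2$. It has $(U',T)=(F,T_h)$ on the ascents and $(-F,T_c)$ on the descents. In a layer of unit width around each boundary, $U'$ and $T$ interpolate smoothly within their allowed ranges, with $\langle U'\rangle=0$.

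**Result 3.** *For every mass and every design, each stall force satisfies*

$$
f_s\le\kappa\langle|U'+f_s|\rangle\le\kappa F.\tag{12}
$$

*At every fixed mass, the rounded sawtooth approaches $\kappa F$ as $\ell\to\infty$.*

By Eq. (11) we can write $p/\Pi=1+\kappa b$ with $|b|\le1$. Equation (5) then applies with $J=0$ and gives Eq. (12). The second statement is proved in Appendix C.

The first inequality in Eq. (12) is an equality for an overdamped engine that is hot where $V'>0$ and cold where $V'<0$. Since $f-\kappa\langle|U'+f|\rangle$ increases with $f$, no mass and no temperature field lets a given potential hold a larger load. For the sawtooth, this makes the overdamped stall force of Refs. [5,7] an upper bound at all masses.

**Result 4.** *For every mass and every design, $v\le0$ when $f\ge\kappa F$, and*

$$
v\le\frac{T_h}{T_c}\,v_*\qquad(0\le f<\kappa F).\tag{13}
$$

If $v>0$ at load $f$, continuity provides a stall force $f_s>f$, and $f_s\le\kappa F$ by Result 3. Appendix D shows that $v\le(T_h/T_c)(f_s-f)/\gamma$, which gives both statements.

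At small mass, two losses compete. Long teeth make the pressure nonuniform, as in Eq. (8). Short teeth leave the particle out of equilibrium with its bath over a large part of the path. The next result shows that no design avoids both losses. We write $X\asymp Y$ when $X/Y$ lies between two positive constants that depend only on $\kappa$ and $\varphi$.

**Result 5.** *Fix $\kappa$ and $0\le\varphi<\kappa$. For all sufficiently small $\epsilon$,*

$$
1-\frac{1}{v_*}\sup_{\rm designs}v\asymp\epsilon^{2/3}.\tag{14}
$$

*Moreover, there are constants $\ell_0,c_1>0$ such that the rounded sawtooth with $\ell_0\lambda\le\ell\le c_1\bar T/F$ satisfies*

$$
\frac{v_*}{v}-1\asymp\frac\lambda\ell+\Big(\frac{F\ell}{\bar T}\Big)^2.\tag{15}
$$

The proof is in Appendix E. The balance in Eq. (15) resembles the selection of a microstructure period analyzed by Müller [16], and our lower bound uses an interpolation argument of that type.

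The best half-period in Eq. (15) is of order $\lambda^{1/3}(\bar T/F)^{2/3}$. Suppose that a sawtooth of height $U_0$ and half-period $L_0$ is cut, together with its baths, into $N$ teeth of the same slope. The optimal number is then

$$
N_{op}\asymp\frac{U_0}{\bar T}\,\epsilon^{-1/3}\propto m^{-1/6}.\tag{16}
$$

By Eq. (14), no other design has a deficit of smaller order.

The constants can be chosen uniformly for $\varphi$ in a closed subinterval of $[0,\kappa)$. By Eq. (13), loads near $\kappa F$ cannot maximize the power. The maximum power therefore also falls short of $\kappa^2F^2/4\gamma$ by a relative amount of order $\epsilon^{2/3}$.

## V. Summary and conclusion

We have replaced the comparison of particular subdivided potentials by an optimization over all designs of bounded force. The overdamped optimum is the straight force–velocity line $\gamma v+f=\kappa F$. Its stall force is the exact optimum at every mass. Small inertia lowers the optimal velocity by a relative amount of order $m^{1/3}$ and selects a finite number of subdivisions, of order $m^{-1/6}$.

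Two questions remain open. First, we have not shown that the factor $T_h/T_c$ in Eq. (13) can be dropped at intermediate and large masses. Second, we have not optimized the efficiency including the kinetic heat leak. The fastest designs contain many thermal boundaries, each of which leaks heat [8–10], so they should not be expected to be efficient.

## Appendix A

Here and below, $c$ and $C$ denote positive constants that depend only on $\kappa$ and $\varphi$, unless stated otherwise, and may change from line to line.

Let $g>0$ be a periodic solution of Eq. (6). Dividing that equation by $g$ and averaging gives

$$
\langle1/g\rangle=1-\frac\kappa j\langle d+\varphi(s+b)\rangle+\frac1j\langle\omega/g\rangle.\tag{A1}
$$

Averaging it directly gives $\langle(s+\varphi)n\rangle=\langle\omega\rangle-j$. We insert this into the average of the pointwise identity

$$
(1+\kappa s)n=g\,[1-\kappa^2+\kappa(s+b+\kappa d)].
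$$

Since $\kappa j=(1-\kappa\varphi)-(1-\kappa^2)$, we obtain

$$
(1-\kappa\varphi)(\langle n\rangle-1)=(1-\kappa^2)(\langle g\rangle-1)+\kappa\langle g(s+b+\kappa d)\rangle-\kappa\langle\omega\rangle.
$$

Put $d_\pm=(1\pm s)(1\pm b)/2\in[0,2]$, so that $d=d_++d_-$ and $s+b=d_+-d_-$. In particular, $|s+b|\le d$. Using $g-1=h+1-1/g$ and Eq. (A1), we find

$$
\frac{1-\kappa\varphi}{1-\kappa^2}(\langle n\rangle-1)=\langle R\rangle-\frac{\langle\omega/g\rangle}{j}-\frac{\kappa\langle\omega\rangle}{1-\kappa^2},\tag{A2}
$$

where

$$
R=h+\kappa d_+\Big[\frac{1+\varphi}{j}+\frac{g}{1-\kappa}\Big]+\kappa d_-\Big[\frac{1-\varphi}{j}-\frac{g}{1+\kappa}\Big].
$$

Let $r=T_c/T_h=(1-\kappa)/(1+\kappa)$. We have $g\le2+h$, hence $d_\pm g\le2d_\pm+2h$. We also have $(1-\varphi)-2j/(1+\kappa)=r(1+\varphi)$. It follows that

$$
C(h+d)\ge R\ge rh+\frac{\kappa(1+\varphi)}{j}(d_++rd_-)\ge r(h+d).\tag{A3}
$$

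For $\omega=0$ and $n=p$, these relations give Eq. (7).

## Appendix B

We first prove the maximum principle. Suppose that $D$ is periodic in $x$, that $\mathcal MD\ge0$, and that $D\to0$ uniformly as $|w|\to\infty$. On a strip $|w|\le W$, choose $K$ so large that $\mathcal Me^{Kw}<0$. For $\eta>0$ we then have $\mathcal M(D-\eta e^{Kw})>0$, which is impossible at an interior minimum. Letting $\eta\to0$ and then $W\to\infty$ gives $D\ge0$.

Put $A=\max|V'|$. Let $\nu(w)$ be the probability density proportional to $\exp[-(w-A)^2/2T_*]$, where $T_*=T_c$ for $w<A$ and $T_*=T_h$ for $w>A$. Define $q_+(w)=\int_w^\infty\nu$ and $q_-(w)=1-q_+(-w)$. Both are twice continuously differentiable, and

$$
\mathcal Mq_+=\nu\,[V'+A+(w-A)(1-T/T_*)]\ge0.
$$

Reflection gives $\mathcal Mq_-\le0$. For $J\ge0$, set

$$
D_c=\Psi-T_cP-Jq_-,\qquad D_h=T_hP+Jq_+-\Psi .
$$

Both functions vanish as $|w|\to\infty$, because $\Psi$ tends to $J$ at $-\infty$ and to $0$ at $+\infty$. By Eq. (9), $\mathcal MD_c\ge0$ and $\mathcal MD_h\ge0$. Hence $D_c,D_h\ge0$, which is Eq. (10).

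Write $M_k=\int w^kP\,dw$ and $B_k=\int w^k\nu\,dw$. For even $k$, integration by parts gives

$$
\begin{aligned}
0\le\int w^kD_c\,dw&=\frac{M_{k+2}+JB_{k+1}}{k+1}-T_cM_k,\\
0\le\int w^kD_h\,dw&=T_hM_k-\frac{M_{k+2}-JB_{k+1}}{k+1}.
\end{aligned}\tag{B1}
$$

The mean of $\nu$ is $B_1=A+\sqrt{2/\pi}\,(\sqrt{T_h}-\sqrt{T_c})>0$.

## Appendix C

Consider the rounded sawtooth at any stall force $f_s$, so that $|f_s|\le\epsilon$. In this appendix, $C$ depends on $\kappa$ and on an upper bound for $\epsilon$. Put

$$
G_k(x)=\int e^{kw}P\,dw,\qquad Y_k(x)=\int e^{kw}\Psi\,dw .
$$

Then $Y_0=\Pi$ and $\partial_kG_k=kY_k$. Multiplying Eq. (1) by $e^{kw}$ and integrating gives

$$
\partial_xY_k=-kY_k+(kT-V')G_k .
$$

On a linear branch we choose $k=V'/T$. Then $Y_k\propto e^{-kx}$ exactly, and $|k|\le2\epsilon/T_c$.

Equation (10) gives $T_cG_k\le Y_k\le T_hG_k$, and hence $p\le G_k\le p\,e^{T_hk^2/2}$. For bounded $k$ it follows that

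$$
|\partial_k\ln Y_k|\le\frac{T_h}{T_c\,p}\int|w|e^{kw}P\,dw\le C.
$$

Therefore $|\ln(Y_k/\Pi)|\le C\epsilon$ for the two chosen values of $k$.

Across each rounding layer, $\ln\Pi$ changes by at most $C\epsilon$, by Eqs. (2) and (11). Periodicity of $\Pi$ now requires

$$
(\ell-1)\left|\frac{\epsilon+f_s}{T_h}-\frac{\epsilon-f_s}{T_c}\right|\le C\epsilon .
$$

The expression between the bars equals $2(f_s-\kappa\epsilon)$. Thus

$$
|f_s-\kappa\epsilon|\le C\epsilon/\ell.\tag{C1}
$$

## Appendix D

Let $P$ and $P_s$ be the stationary densities at the loads $f$ and $f_s=f+\delta$, with $\delta>0$, each normalized on one period. Put $y=P/P_s$ and $a=\partial_w\ln y$. We bound the current by a relative Fisher information, in the spirit of Ref. [17], using the stalled state as the reference.

Let $\mathcal K=\mathcal M-1$ be taken at the load $f_s$. Then $\mathcal KP_s=0$ and $\mathcal KP=-\delta\,\partial_wP$. Choose $H$ with $H''(y)=\chi(y)/y$, where $0\le\chi\le1$ is smooth with compact support in $(0,\infty)$. The chain rule gives

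$$
\mathcal K[P_sH(y)]=-\delta H'(y)\,\partial_wP-T\chi Pa^2 .
$$

The left side is a divergence. Since $H'$ and $H-yH'$ are bounded, all boundary terms vanish on integration, and

$$
\iint T\chi Pa^2=\delta\iint\chi Pa\le\delta\Big(\iint\chi Pa^2\Big)^{1/2}.
$$

Letting $\chi$ increase to 1 gives $\iint Pa^2\le\delta^2/T_c^2$.

Finally, $wP=-y\,\partial_w\Psi_s$, and $0<\Psi_s/P_s\le T_h$ by Eq. (10). Integration by parts yields

$$
v=\iint wP=\iint\frac{\Psi_s}{P_s}\,Pa\le\frac{T_h}{T_c}\,\delta .
$$

## Appendix E

Throughout, $\epsilon$ is small in terms of $\kappa$ and $\varphi$.

**Reduction to Eq. (6).** Consider a design with $J>0$, normalized so that $J=j\epsilon$ and $\langle p\rangle=v_*/v$. Put

$$
g=\Pi+JB_1,\qquad n=\max(p,\,g/T_h).
$$

Equation (B1) with $k=0$ gives $T_cp\le g\le T_hp+2JB_1$. Hence $n=(1+\kappa b)g$ for some $b(x)$ with $|b|\le1$, and $0\le n-p\le C\epsilon$. Equation (2) becomes Eq. (6) with $\omega=(s+\varphi)(n-p)=O(\epsilon)$.

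Equation (A1) gives $\langle1/g\rangle\le1+C\epsilon\langle1/g\rangle$, so $\langle1/g\rangle\le2$. Equations (A2) and (A3) then give

$$
c\langle h+d\rangle-C\epsilon\le\frac{v_*}{v}-1\le C\langle h+d\rangle+C\epsilon.\tag{E1}
$$

Since $J\le Cg$, Eq. (B1) and the Cauchy–Schwarz inequality bound $p$, $M_2$, $|M_3|$, $M_4$ and $M_6$ by $Cg$. Equation (1) also gives

$$
|g'|\le C\epsilon(1+g),\qquad
\tfrac12M_3'=Tp-\Pi-V'J,\qquad
M_4'=6TJ-3V'\Pi-3M_3.\tag{E2}
$$

**The cost of changing baths.** Let $I$ be an interval of length at least 1 on which $1/2\le g\le2$. We claim that at least one of the following holds:

1. $\int_Id\,dx\ge c$.
2. For a fixed sign $\sigma=\pm1$, $|s-\sigma|+|b+\sigma|\le Cd$ throughout $I$.

To prove this, put $H_c=\int w^2D_c\,dw$ and $H_h=\int w^2D_h\,dw$. By Eqs. (B1) and (E2), these functions have derivatives bounded by $C$ on $I$, and

$$
H_c+H_h=(T_h-T_c)\Pi+O(\epsilon)\ge c.
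$$

Because $D_c\ge0$,

$$
H_c^2\le\int D_c\,dw\int w^4D_c\,dw\le C(g-T_cp)\le C(1-b+\epsilon).
$$

In the same way, $H_h^2\le C(1+b+\epsilon)$.

Suppose that $H_c=H_h$ somewhere in $I$. Then both exceed a positive constant on a subinterval of length $c$. On that subinterval $d\ge1-|b|\ge c$, so alternative 1 holds.

Suppose instead that $H_c>H_h$ throughout $I$. Then $1-b\ge c$, so $1+b\le C(1-|b|)\le Cd$. Also $|s-1|\le|s+b|+1+b\le Cd$. This is alternative 2 with $\sigma=1$. The case $H_h>H_c$ gives $\sigma=-1$.

**The bound for every design.** Let $I$ be any interval of length $\Lambda=\epsilon^{-2/3}$ on the periodically extended line. We show that

$$
\int_I(h+d)\,dx\ge c.\tag{E3}
$$

By Eq. (E2), $\ln(1+g)$ varies by at most $C\epsilon^{1/3}$ on $I$. If $g$ leaves $[1/2,2]$ anywhere in $I$, then $|g-1|\ge1/4$ throughout $I$, and Eq. (E3) follows.

Otherwise we apply the two alternatives. Only alternative 2 with $\int_Id\,dx\le1$ needs attention. Equation (6) gives

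$$
\begin{aligned}
-g'/\epsilon&\ge j-C(d+\epsilon) &&(\sigma=1),\\
g'/\epsilon&\ge\tfrac12(1-\varphi)(1+\kappa)-j-C(d+\epsilon) &&(\sigma=-1).
\end{aligned}
$$

The constant term in the second line equals $(1-\kappa)(1+\varphi)/2>0$. In both cases, every value of $g$ in the first third of $I$ differs from every value in the last third by at least $c\epsilon\Lambda$. Hence $|g-1|\ge c\epsilon\Lambda/2$ throughout one of these thirds. This gives $\int_Ih\,dx\ge c\epsilon^2\Lambda^3=c$ and proves Eq. (E3).

Averaging over the position of $I$ gives $\langle h+d\rangle\ge c\epsilon^{2/3}$. By Eq. (E1), every design satisfies $v\le v_*(1-c\epsilon^{2/3})$. For $J\le0$ this inequality is trivial.

**The rounded sawtooth.** Let $\ell_0\le\ell\le c_1/\epsilon$, with $\ell_0$ large and $c_1$ small. By Eq. (C1), every stall force exceeds $\varphi\epsilon$. Since $v>0$ at sufficiently negative loads, continuity gives $J>0$ at the load $\varphi\epsilon$.

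From $\langle1/g\rangle\le2$ we have $\max g\ge1/2$. Equation (E2) then gives $\min g\ge\frac12\max g$. On a hot branch and on a cold branch, respectively,

$$
\frac{\kappa\,gd}{1-\kappa}=T_hn-g\le\tfrac12M_3'+C\epsilon,\qquad
\frac{\kappa\,gd}{1+\kappa}=g-T_cn\le-\tfrac12M_3'+C\epsilon .
$$

We integrate these inequalities, use $|M_3|\le Cg$, and add the contribution of the two rounding layers. The result is $\langle d\rangle\le C/\ell$.

Equation (A1) now gives $\langle1/g\rangle=1+O(1/\ell)$. With Eq. (E2), this implies $|g-1|\le C(1/\ell+\epsilon\ell)$ everywhere. In particular $1/2\le g\le2$, and

$$
\langle h+d\rangle\le C(1/\ell+\epsilon^2\ell^2).
$$

For the reverse inequality, apply the two alternatives to one period. Since $s$ takes each of the values $\pm1$ on a length $\ell-1$, either alternative gives $\langle d\rangle\ge c/\ell$. On the hot branch $g'=-V'p-J\le-j\epsilon$, which gives $\langle h\rangle\ge c\epsilon^2\ell^2$.

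Because $1/\ell+\epsilon^2\ell^2\ge\epsilon^{2/3}$, the terms $C\epsilon$ in Eq. (E1) can be absorbed. This proves Eq. (15). Taking $\ell=\epsilon^{-2/3}$ completes the proof of Eq. (14).
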